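# Weak percolation on multiplex networks with any number of overlapping layers

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the birth of the giant weak percolation component in random multiplex networks with any number $M$ of layers and any mixture of edge overlaps. The problem had been solved for two layers and for two special overlap patterns in three layers. If some edges overlap in all layers, a continuous birth always has exponent $\beta=1$. Otherwise the possible exponents in Erdős–Rényi multiplexes are exactly $\beta=2/n$, $n=1,2,\dots$, and $2^n$ layers suffice to realize $2/n$. For symmetric layers we find exactly how large overlaps must be to allow a continuous birth. If every link misses at least $s$ layers, such a birth is possible if and only if $M\ge M^*(s)$. The integer $M^*(s)=s^2/\ln2+O(1)$ is explicit and independent of the degree distribution. We also construct $M$-layer Erdős–Rényi multiplexes with at least $M-2$ discontinuous transitions. Contrary to an earlier suggestion, the three-layer phase diagrams are therefore not representative of larger $M$.

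## 1. Introduction

Many systems consist of units joined by several kinds of connections, all of which a unit needs in order to function. They are described by multiplex networks, with one layer for each kind [1]. Percolation on these networks has two standard versions.

(i) In a mutually connected component, every layer must provide a path between any two vertices [2].

(ii) In weak percolation, a vertex only needs a surviving neighbor in every layer [3,4]. Vertices that violate this local rule are pruned repeatedly, and one looks for a giant component among the rest.

For independent layers with rapidly decaying degree distributions, the transition in problem (ii) is continuous with $\beta=2$ in two layers, and discontinuous in three or more [4].

In real networks, the same two vertices are often adjacent in several layers. Such overlaps leave the transition in problem (i) discontinuous [5,6]. Baxter, da Costa, Dorogovtsev and Mendes [7] showed that problem (ii) responds differently. In two layers, overlaps change $\beta$ to 1. In three layers, they solved the cases of only triple and only double overlaps. Both cases have a line of continuous and a line of discontinuous transitions, and in the second case the lines join at a tricritical point. They suggested that four or more layers would give similar diagrams. To our knowledge, their work is the most general description of these phase diagrams so far.

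Here we treat all $M$ and all mixtures of overlaps. We find every exponent that a continuous birth can have, and the exact overlap size needed for such a birth in symmetric layers. The tricritical point of Ref. [7] persists for overlaps of $M-1$ layers. Smaller overlaps give different diagrams, starting at $M=4$. The number of discontinuous transitions turns out to be unbounded.

Some of these phenomena have counterparts in other models. The exponents $2/n$ occur in heterogeneous $k$-core percolation [8]. Repeated jumps arise from widely separated scales in $k$-cores of inhomogeneous graphs [9,10], and in problem (i) with multimodal degrees [11]. Those examples rely on different classes of vertices. In ours, all vertices obey one rule and all degrees are Poisson.

Section 2 gives the equations, and Sec. 3 describes the birth of the giant component. Section 4 treats symmetric layers. Section 5 presents multicritical points and multiple transitions, and Sec. 6 discusses the results. The derivations are in the Appendices.

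## 2. Equations for $M$ layers

Let $L$ be the set of layers. All edges between two given vertices form one *link*, whose *type* $A\subseteq L$ is the set of layers in which they are present (a multilink [1]). A link of type $L$ is a *full overlap*. A vertex survives if the types of its links to surviving neighbors cover $L$.

We start from a configuration model whose degree $d$ has generating function $G$ and satisfies $0<\langle d(d-1)(d-2)\rangle<\infty$. Put $G_1=G'/\langle d\rangle$ and $\nu=G_1'(1)$. Each link independently receives type $A$ with probability $tc_A/\nu$, and is deleted otherwise. The weights $c_A$ fix the mixture of overlaps, and $t$ is the control parameter.

Vectors are indexed by the types with $c_A>0$, and $|\cdot|$ denotes the sum of their components. Thus $t<t_{\max}=\nu/|c|$. Define

$$
\begin{aligned}
h(z)&=G_1(1-z/\nu)=1-z+\tfrac12\kappa z^2+o(z^2),\\
g(z)&=G(1-z/\nu)=1-\gamma z+\tfrac12\gamma z^2+o(z^2),
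\end{aligned}\tag{1}
$$

where $\kappa=G_1''(1)/\nu^2>0$ and $\gamma=\langle d\rangle/\nu$.

In an Erdős–Rényi (ER) multiplex, the numbers of links of different types at a vertex are independent Poisson variables with means $tc_A$. Then $g=h=e^{-z}$, $\kappa=\gamma=1$, and $t$ is unrestricted.

As in Ref. [7], we work with the infinite, locally tree-like network. The relative size $S$ of the giant component is the probability that the root of the corresponding random tree lies in an infinite surviving cluster. All our statements refer to this quantity.

For $T\subseteq L$, write $\lambda[T]=\sum_{B:\,B\cap T\ne\emptyset}\lambda_B$. Let

$$
\begin{aligned}
F_A(\lambda,\mu)&=\sum_{T\subseteq L\setminus A}(-1)^{|T|}\,h\big(|\mu|+\lambda[T]-\mu[T]\big),\\
\Phi(\lambda,\mu)&=\sum_{T\subseteq L}(-1)^{|T|}\,g\big(|\mu|+\lambda[T]-\mu[T]\big),
\end{aligned}\tag{2}
$$

and abbreviate $F_A(\lambda)=F_A(\lambda,0)$ and $\Phi(\lambda)=\Phi(\lambda,0)$. The self-consistency equations are

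$$\lambda_A=tc_AF_A(\lambda),\tag{3}$$

$$\mu_A=tc_A\,[F_A(\lambda)-F_A(\lambda,\mu)],\tag{4}$$

$$S=\Phi(\lambda)-\Phi(\lambda,\mu).\tag{5}$$

Here $\lambda_A$ is the mean number of outgoing links of type $A$ that lead to surviving branches, and $\mu_A$ counts those leading to infinite ones. One takes the largest solution of Eq. (3), and then the largest solution $\mu\le\lambda$ of Eq. (4). Without full overlaps, $\mu=\lambda$ and $S=\Phi(\lambda)$.

The derivation is in Appendix A. Inclusion–exclusion over layers was used for a different percolation rule in Ref. [12].

## 3. Birth of the giant component for arbitrary overlaps

Let $t_0=\inf\{t:S>0\}$. We assume throughout that a giant component does appear, so that $t_0<t_{\max}$. The birth is *continuous* if $S\to0$ as $t\downarrow t_0$.

Let $K_{AB}=1$ if $A\cup B=L$, and $K_{AB}=0$ otherwise. Put $\hat c=\mathrm{diag}(c_A)$, and let $1/t_c$ be the largest eigenvalue of $\hat cK$.

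**Result 1.** *Suppose that the birth is continuous.*

*(a) If full overlaps are present, then $S\cong\mathrm{const}\,(t-t_0)$ with a positive constant.*

*(b) If they are absent, then $K\ne0$, $t_0=t_c$, and the eigenvalue $1/t_c$ is simple. Let $\pi$ be its eigenvector, normalized to be a probability distribution on types. Let $P_m$ be the probability that $m$ types drawn independently from $\pi$ cover $L$. Then*

$$P_3\le 2P_2 .\tag{6}$$

*If this inequality is strict, then*

$$S\cong\frac{2\gamma P_2^3}{\kappa^2(2P_2-P_3)^2}\Big(\frac t{t_c}-1\Big)^2.\tag{7}$$

*(c) In case (b), if the degree distribution decays at least exponentially, then $S\cong\mathrm{const}\,(t-t_c)^{2/n}$ for an integer $n\ge1$. Here $n\ge2$ exactly when $P_3=2P_2$.*

The proof is in Appendix B. Condition (6) does not involve the degree distribution. It is a necessary condition only, since a jump may occur before $t_c$ is reached.

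As a check, take three ER layers with mean degree $q$ for each single type and $k$ for each double type. The eigenvalue condition gives $k=1/(2+q)$, and $\pi$ assigns total weight $q/(1+q)$ to single edges. Hence

$$P_2=\frac{2}{3(1+q)},\qquad 2P_2-P_3=\frac{4-q-2q^2}{9(1+q)^2}.$$

Equality in Eq. (6) gives $q=(\sqrt{33}-1)/4$, the tricritical point of Ref. [7]. Equation (7) reproduces the amplitude found there.

## 4. Multiplex with symmetric layers

We call the layers *symmetric* if $c_A$ depends only on the number of layers in $A$. Suppose that every link misses at least $s\ge1$ layers. Two links can cover $L$ as soon as $M\ge2s$, but a continuous birth requires much more. For $M\ge2s$, define

$$
R(M,s)=\sum_{\substack{i,j\ge1\\ i+j\le s}}\frac{s!\,\omega_i\,\omega_j}{i!\,j!\,(s-i-j)!},\qquad
\omega_i=\prod_{l=1}^{i}\frac{s-l+1}{M-2s+l}.\tag{8}
$$

This quantity is nonincreasing in $M$ and tends to zero. Let $M^*(s)$ be the least $M\ge2s$ with $R(M,s)\le1$.

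**Result 2.** *The following holds for every degree distribution allowed in Sec. 2.*

*(a) If $M<M^*(s)$, the birth is discontinuous for every symmetric mixture of links that miss at least $s$ layers.*

*(b) If $M\ge M^*(s)$, the symmetric multiplex whose links all miss exactly $s$ layers has a continuous birth, and $S(t)$ has no jumps.*

*(c) $M^*(s)=s^2/\ln2+O(1)$.*

The proof is in Appendix C. Equation (8) gives $M^*=2,6,14,24$ for $s=1,2,3,4$.

A continuous birth thus needs links that are present in all but about $\sqrt{M\ln2}$ layers. This is the scale of the birthday problem. Near it, three links almost always cover $L$. Condition (6) then asks that the sets missed by two links be disjoint with probability about $1/2$ or more.

### 4.1. Phase diagram for Erdős–Rényi layers

Consider the direct extension of the family studied in Ref. [7]. Single edges have mean degree $q$ in each layer. The only overlaps contain exactly $M-s\ge2$ layers, with mean degree $k$ for each such type. Varying $t$ moves the point $(q,k)$ along a ray. The case $s=0$ falls under Result 1(a).

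**Result 3.** *Let $M\ge4$.*

*(a) For $s=1$, the continuous births form the arc $k=1/(M-1+q)$, $0\le q\le q_{\rm T}$. Here $q_{\rm T}$ is the positive root of*

$$\Delta(q)=(2M-3)q^2+(M^2-5M+3)q-(M-1)^2.\tag{9}$$

*The exponent is $\beta=2$ for $q<q_{\rm T}$. The end of the arc is a tricritical point, with $\beta=1$.*

*(b) For $s\ge2$, $M\ge2s$ and $R(M,s)<1$, the continuous births form a horizontal segment $k=1/\binom{M-s}{s}$, $0\le q<q_{\rm E}$, with $0<q_{\rm E}<\infty$. The exponent is $\beta=2$ throughout. At the end point $S>0$, and there is no tricritical point.*

*(c) For $M<M^*(s)$, there is no continuous birth anywhere in the diagram.*

Part (c) follows from Result 2(a), and the rest is proved in Appendix D.

In four layers, triple overlaps give a tricritical point at $q_{\rm T}=(1+\sqrt{181})/10$, while no density of double overlaps makes the birth continuous. Case (b) first occurs for fourfold overlaps in six layers.

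## 5. Multicritical points and multiple transitions

Every exponent allowed by Result 1(c) occurs.

**Result 4.** *For every $n\ge1$ and $M\ge2^n$, there is an $M$-layer ER multiplex without full overlaps whose giant component is born continuously with $\beta=2/n$.*

In the construction, the layers are the nodes of a binary tree together with one extra layer. Frequent links contain the layers along a path from the root to a leaf. Rare links miss a single node of the tree. Their weights are tuned in Appendix E, where we also show that no earlier jump hides the transition.

The growth of the giant component can also be interrupted many times.

**Result 5.** *Let $I_1,\dots,I_N$ be disjoint open intervals of positive values of $t$.*

*(a) There is an ER multiplex with $M=N+2$ layers for which $S(t)$ has a jump in every $I_j$.*

*(b) For all sufficiently large $M$, there is such a multiplex with symmetric layers.*

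Neither construction uses full overlaps. The proofs are in Appendix F. In particular, four layers already allow two discontinuous transitions.

## 6. Discussion and conclusions

Ref. [7] traced the effect of overlaps to the number of links that a vertex needs in order to survive. Our results show how far this picture extends. If one link can suffice, a continuous birth has the exponent of ordinary percolation for every $M$. The possibility of surviving on two links, however, does not make the birth continuous. Covering pairs must be at least half as likely as covering triples. In symmetric layers, this requires overlaps that miss only $O(\sqrt M)$ layers.

There is also no finite list of phase diagrams valid for all $M$. Both the order of multicritical points and the number of jumps are unbounded, even with Poisson degrees.

We do not claim that $2^n$ layers in Result 4, or $M-2$ jumps in Result 5, are optimal. Result 3 leaves aside the borderline case $R(M,s)=1$, which could occur only at $M=M^*(s)$. Degree distributions with a divergent third moment, and correlations between link types and degrees, also remain to be studied.

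## Appendix A. Derivation of the equations

Direct the tree away from its root. Call a link *supporting* if its far end is never pruned when its near end is held in place. A link of type $A$ is supporting exactly when the supporting links leaving its far end cover $L\setminus A$. The root survives exactly when its supporting links cover $L$. Its cluster then consists of the vertices reached along supporting links. Call a link *infinite* if it starts an infinite path of supporting links.

Outgoing links are independent. Each is a supporting link of type $B$ with probability $\lambda_B/\nu$, and an infinite link of type $B$ with probability $\mu_B/\nu$. Therefore $h(|\mu|+\lambda[T]-\mu[T])$ is the probability that no outgoing link is infinite and no supporting one contains a layer of $T$.

By inclusion–exclusion, $F_A(\lambda,\mu)$ is the probability that the supporting links cover $L\setminus A$ and none is infinite. The function $\Phi$ is the corresponding probability of covering $L$ at the root. This gives Eqs. (3)–(5).

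Successive rounds of pruning iterate the monotone map (3) downward from $\lambda=tc$. Requiring ever longer supporting paths iterates the monotone map (4) downward from $\mu=\lambda$. Both iterations converge to the largest solution. Without full overlaps, every supporting link is followed by another, so $\mu=\lambda$.

We use three consequences.

**(A1)** If $0\le\lambda'\le t\hat cF(\lambda')$, then the largest solution is at least $\lambda'$. Hence the largest solution is nondecreasing in $t$ and $c$. It also shares every symmetry of the weights.

**(A2)** A limit of solutions is a solution. Together with (A1), this makes $\lambda(t)$ right-continuous.

**(A3)** $S>0$ exactly when $\mu\neq0$, and $S\to0$ exactly when $\mu\to0$.

To see (A3), note first that $S\le\gamma|\mu|$. Conversely, the mean number of infinite $A$-links at the root, counted when the root survives, is $\gamma\mu_AF_A(\lambda)\ge\gamma\mu_A^2/(tc_A)$. By the Cauchy–Schwarz inequality, this mean is at most $(\langle d^2\rangle S)^{1/2}$.

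## Appendix B. Behavior near a continuous birth

### B.1. With full overlaps

Expanding Eq. (4) in $\mu$ gives

$$\frac{\mu_A}{tc_A}=\sum_BW_{AB}\mu_B-\frac12\sum_{B,C}V_{ABC}\mu_B\mu_C+o(|\mu|^2),\tag{10}$$

where

$$W_{AB}=-\!\!\sum_{T\subseteq L\setminus(A\cup B)}\!\!(-1)^{|T|}h'(\lambda[T]),\qquad V_{ABC}=\!\!\sum_{T\subseteq L\setminus(A\cup B\cup C)}\!\!(-1)^{|T|}h''(\lambda[T]).$$

Like $F_A$, the quantities $W$ and $V/\kappa$ are covering probabilities, now for size-biased degree distributions. They are therefore nonnegative and nondecreasing in $\lambda$. Moreover $W_{AL}=W_{LA}=1$ and $V_{LLL}=\kappa$. In particular, $Q(t)=t\hat cW$ is irreducible. Let $\rho(t)$ be its Perron eigenvalue.

At a continuous birth, any limit of $\mu/|\mu|$ is a nonnegative eigenvector of $Q(t_0)$ with eigenvalue 1. So $\rho(t_0)=1$, and this limit is the positive Perron vector.

Differentiating Eq. (2) gives $0\le\partial F_A/\partial\lambda_B=W_{AB}-W_{AA}$. The Jacobian of the map (3) is thus entrywise at most $Q$, and strictly smaller in the row $A=L$. Its spectral radius at $t_0$ is therefore below 1.

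By the implicit function theorem and (A2), $\lambda(t)$ is continuously differentiable on a right neighborhood of $t_0$, including $t_0$. So is $\rho(t)$. Since $\rho(t)/t$ is nondecreasing, $\rho'(t_0)>0$.

Projecting Eq. (10) on the left Perron vector of $Q(t)$ gives $\rho(t)-1\cong\mathrm{const}\,|\mu|$. The constant is positive because $V\ge0$ and $V_{LLL}>0$. Finally, $S=\gamma\sum_A\mu_AF_A(\lambda)+O(|\mu|^2)$ with $F_L=1$. This proves Result 1(a).

### B.2. Without full overlaps

Let $K_{ABC}$ be the indicator of $A\cup B\cup C=L$, and put $D_{ABC}=K_{ABC}-K_{AB}-K_{AC}$. Equations (1) and (2) give

$$
\begin{aligned}
F_A&=\sum_BK_{AB}\lambda_B+\frac\kappa2\sum_{B,C}D_{ABC}\lambda_B\lambda_C+o(|\lambda|^2),\\
S&=\frac\gamma2\sum_{B,C}K_{BC}\lambda_B\lambda_C+o(|\lambda|^2).
\end{aligned}\tag{11}
$$

For $t>t_c$, a small multiple of a nonnegative leading eigenvector of $\hat cK$ satisfies (A1). Hence $t_0\le t_c$.

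At a continuous birth, take a sequence $t\downarrow t_0$ along which $\lambda/|\lambda|$ converges to some $\pi$. Then $\pi=t_0\hat cK\pi$, so $K\ne0$ and $t_0=t_c$. By (A2), the birth is therefore continuous exactly when $t_c<t_{\max}$ and Eq. (3) has only the zero solution at $t_c$.

Let $\pi'$ be any nonnegative leading eigenvector. Multiply Eq. (3) by $\pi'_A/(tc_A)$ and sum over $A$. Since $K$ is symmetric,

$$\Big(\frac1t-\frac1{t_c}\Big)\sum_A\frac{\pi'_A\lambda_A}{c_A}=\frac\kappa2|\lambda|^2\Big[\sum_{A,B,C}\pi'_A\pi_B\pi_CD_{ABC}+o(1)\Big].\tag{12}$$

The left side is nonpositive, so the triple sum is nonpositive too. The choice $\pi'=\pi$ gives Eq. (6).

*Simplicity of the eigenvalue.* Split the types into the connected components of the graph with adjacency matrix $K$. Label by $i$ the components whose block of $\hat cK$ has the eigenvalue $1/t_c$. Let $\pi^{(i)}$ be their normalized Perron vectors, with covering probabilities $P_m^{(i)}$. Then $\pi=\sum_iw_i\pi^{(i)}$ with $w_i\ge0$ and $\sum_iw_i=1$.

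Let $A$ lie in component $i$. If $B$ or $C$ lies outside this component, then $D_{ABC}\ge0$. If both do, then $D_{ABC}\ge K_{BC}$. The choice $\pi'=\pi^{(i)}$ therefore gives

$$0\ge w_i^2\big(P_3^{(i)}-2P_2^{(i)}\big)+\sum_{j\ne i}w_j^2P_2^{(j)}.\tag{13}$$

We have $P_3^{(i)}>P_2^{(i)}>0$, because two equal types never cover $L$ but a third type can complete the cover. If there were two or more such components, the one minimizing $w_i^2P_2^{(i)}$ would violate Eq. (13). So the eigenvalue is simple and $\pi$ is unique.

*Amplitude.* Since $\sum_A\pi_A^2/c_A=t_cP_2$, Eq. (12) gives

$$\frac t{t_c}-1=\frac{\kappa(2P_2-P_3)}{2P_2}|\lambda|+o(|\lambda|).\tag{14}$$

Together with $S\cong\gamma P_2|\lambda|^2/2$, this yields Eq. (7).

*Exponents.* We use the standard argument for bifurcation from a simple eigenvalue [13]. With an exponential tail, $F$ is analytic at zero. The matrix $\hat cK$ is similar to a symmetric one, so we may write $\lambda=\sigma(\pi+\xi)$ with $\xi$ in the span of its other eigenvectors.

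Divide Eq. (3) by $\sigma$. Its derivative with respect to $(t,\xi)$ at $\sigma=0$, $t=t_c$, $\xi=0$ is

$$(\dot t,\dot\xi)\mapsto(1-t_c\hat cK)\dot\xi-\dot t\,\pi/t_c,$$

which is invertible. Hence $t$ and $\xi$ are analytic functions of $\sigma$. The physical solution lies on this branch for $t$ slightly above $t_c$, so $t(\sigma)$ is not constant. Thus $t-t_c\cong\mathrm{const}\,\sigma^n$ for some $n\ge1$, while $S\cong\mathrm{const}\,\sigma^2$. By Eq. (14), $n=1$ exactly when $P_3<2P_2$.

## Appendix C. The threshold for symmetric layers

### C.1. Necessity

If $M<2s$, then $K=0$ and Result 1(b) excludes a continuous birth. Let $M\ge2s$ and $R(M,s)>1$, and suppose that the birth is continuous. The vector $\pi$ is symmetric. Given their sizes $a_1,a_2,a_3\ge s$, the sets missed by three types $A,B,C$ drawn from $\pi$ are therefore independent and uniform.

Let $X$ be the set of layers missed by both $A$ and $B$, and $Y$ the set missed by both $A$ and $C$. The conditional mean of $D_{ABC}$ is

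$$\Pr(X\ne\emptyset,\ Y\ne\emptyset,\ X\cap Y=\emptyset)-\Pr(X=Y=\emptyset).\tag{15}$$

If $a_1+a_2>M$ or $a_1+a_3>M$, the second probability vanishes and Eq. (15) is nonnegative. Otherwise, counting the choices with $|X|=i$ and $|Y|=j$ shows that the ratio of the first probability to the second is

$$\sum_{\substack{i,j\ge1\\i+j\le a_1}}\frac{a_1!}{i!\,j!\,(a_1-i-j)!}\prod_{l=1}^i\frac{a_2-l+1}{M-a_1-a_2+l}\prod_{l=1}^j\frac{a_3-l+1}{M-a_1-a_3+l}.\tag{16}$$

All terms are nonnegative, and those with $i+j\le s$ are nondecreasing in $a_1,a_2,a_3$. So the ratio is at least $R(M,s)>1$, and Eq. (15) is positive. This second case has positive probability because $P_2>0$.

Averaging gives $P_3>2P_2$, which contradicts Eq. (6). This proves Result 2(a).

### C.2. Sufficiency

Let all links miss exactly $s$ layers, and let $p_m$ be the probability that $m$ uniformly chosen types cover $L$. Equations (15) and (16) give

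$$p_3-2p_2=p_2^2\,[R(M,s)-1].\tag{17}$$

Assume $R\le1$, so that $p_2\ge p_3/2$. For $s\ge2$, the term $i=j=1$ of Eq. (8) gives $(M-2s+1)^2\ge s^3(s-1)>s^2(s-1)^2$. Hence $M\ge s(s+1)$, which also holds for $s=1$.

For $m\ge2$, a union bound over the layers missed by the first link gives

$$1-p_{m+1}\le s(s/M)^m\le s(s+1)^{-m}\le2^{-m}<\frac1{m+1}.$$

Therefore $p_{m+1}/m>1/(m+1)\ge p_{m+2}/(m+1)$. The whole sequence $p_2,\ p_3/2,\ p_4/3,\dots$ is thus nonincreasing.

With $z=|\lambda|$, Eq. (3) reduces to $z=t|c|F(z)$. The probability of exactly $m$ supporting outgoing links is $(-z)^mh^{(m)}(z)/m!$, so

$$\frac{F(z)}z=\sum_{m\ge0}\frac{p_{m+2}}{m+1}\cdot\frac{-(-z)^mh^{(m+1)}(z)}{m!}.\tag{18}$$

The second factor is a mixture of binomial distributions with success probability $z/\nu$. It increases stochastically with $z$, so $F(z)/z$ is nonincreasing.

The function $F(z)/z$ is analytic on $(0,\nu)$. If it were constant, it would equal $F(\nu)/\nu\le1/\nu$, and no giant component would exist for $t<t_{\max}$. Hence it decreases strictly. The nonzero solution is then unique, depends continuously on $t$, and tends to zero as $t|c|p_2\downarrow1$. This proves Result 2(b).

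### C.3. Asymptotics

Uniformly for $s^2\le M\le2s^2$, as $s\to\infty$,

$$\ln p_2=\sum_{i=0}^{s-1}\ln\Big(1-\frac s{M-i}\Big)=-\frac{s^2}M-\frac{s^3}{M^2}+O(s^{-2}).$$

The Bonferroni inequalities give $p_3=1-s^3/M^2+O(s^{-2})$. Hence $\ln(p_3/p_2)=s^2/M+O(s^{-2})$. By Eq. (17), $R\le1$ exactly when this logarithm is at most $\ln2$. Result 2(c) follows.

## Appendix D. Single edges and one size of overlap

### D.1. The case $s\ge2$

A single edge belongs to no covering pair. The eigenvalue condition is therefore $k\binom{M-s}s=1$, and $\pi$ is uniform on the overlaps. By Eq. (17), $P_3<2P_2$ for every $q$.

Consider the set of $q$ for which Eq. (3) has a nonzero solution on this line. By (A1), it contains every value above any of its members. It contains all large $q$, where single edges percolate by themselves. By Result 2(b), it does not contain $q=0$.

For bounded $q$, the nonzero largest solutions cannot accumulate at zero, since Eq. (12) with $t=t_c$ would force $P_3=2P_2$. By (A2) the set is closed, so it equals $[q_{\rm E},\infty)$ with $0<q_{\rm E}<\infty$. This proves Result 3(b).

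### D.2. The case $s=1$

Let $x$ and $y$ be the probabilities that a single edge and an overlap, respectively, are supporting. Two different overlap types always cover $L$. Hence

$$
\begin{aligned}
1-y&=e^{-qx-(M-1)ky},\\
x&=1-e^{-Mky}-(M-1)(1-e^{-ky})(1-y)+e^{-Mky}\,v^{M-1},
\end{aligned}\tag{19}
$$

where $v=1-e^{-qx}=1-(1-y)e^{(M-1)ky}$. The second equation thus expresses $x$ as a function $x(y)$. Every solution is a root of

$$E(y)=q\,x(y)+(M-1)ky+\ln(1-y)=[k(M-1+q)-1]\,y+O(y^2).$$

The critical line is $k=1/(M-1+q)$, and on it $E=\frac12k^2\Delta(q)y^2+O(y^3)$. For $q>q_{\rm T}$ there is no small positive root just above this line, so the birth is discontinuous.

Now let $q\le q_{\rm T}$. We show that $E$ has no root in $(0,1)$ on the critical line.

For $M=4$ we have $q_{\rm T}<3/2$. For $M\ge5$ we have $q_{\rm T}<4/3$, because $9\Delta(4/3)=3M^2-10M-21>0$. Since $q(Mk)^3$ increases with $q$ for $q\le(M-1)/2$, it follows in both cases that

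$$q\le\tfrac32,\qquad qk\le\tfrac13,\qquad Mk\ge\tfrac89,\qquad q(Mk)^3\le\tfrac43 .$$

Also $0\le v\le y[qk+(1-qk)y]\le y(1+2y)/3$.

Apply the bounds $u-u^2/2\le1-e^{-u}\le u-u^2/2+u^3/6$ to Eq. (19), and use $\Delta\le0$ and $v^{M-1}\le v^3$. This gives

$$\frac{E(y)}{y^3}\le\frac29+\frac{(1+2y)^3}{18}e^{-8y/9}-\Big(\frac13+\frac y4+\frac{y^2}5+\frac{y^3}6+\frac{y^4}7\Big).$$

Keeping three terms of the exponential series,

$$e^{8y/9}\Big(2+\tfrac92y+\tfrac{18}5y^2+3y^3+\tfrac{18}7y^4\Big)\ge2+6.2y+8.3y^2+7.9y^3+6y^4 .$$

Consequently, for $0<y<1$,

$$E(y)\le-\frac{y^3}{18}e^{-8y/9}\,(1-3.7y^2+6y^4)<0,\tag{20}$$

since $3.7^2<24$. The birth is therefore continuous.

For $q<q_{\rm T}$, the quadratic term of $E$ gives $\beta=2$. At $q_{\rm T}$, the cubic coefficient is negative by Eq. (20). Hence $y\propto(t-t_c)^{1/2}$ and $\beta=1$. By (A2), the jump on neighboring rays tends to zero at this point. This proves Result 3(a).

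## Appendix E. Multicritical points of every order

Duplicating a layer changes nothing, so it suffices to take $M=2^n$. The layers are the nodes of a complete binary tree with levels $j=0,\dots,n-1$, together with one extra layer. Put $\theta_j=2^{-j}$. We use two kinds of links.

- Each of the $2^{n-1}$ root-to-leaf paths is a type, with weight $2^{1-n}/\delta$.
- For each node $v$ at level $j$, the set $L\setminus\{v\}$ is a type, with weight $\delta\theta_jw_j$. We call these types rare.

Let $z$ be the sum of $\lambda_A$ over the paths, and write $\lambda_{L\setminus\{v\}}=\delta\theta_jr_j$. A node at level $j$ lies on a fraction $\theta_j$ of the paths.

A path link fails to be supporting in two cases. Either no rare link supports its far end, or just one rare type does and its missing node stays uncovered. Equation (3) becomes

$$
\begin{aligned}
r_j&=tw_j\big[1-e^{-\theta_jz-\delta|r|+\delta\theta_jr_j}\big],\\
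z&=\frac t\delta\Big[1-e^{-\delta|r|}-e^{-\delta|r|}\sum_j(2^j-1)(e^{\delta\theta_jr_j}-1)e^{-\theta_jz}\Big].
\end{aligned}\tag{21}
$$

All solutions obey $r_j\le tw_j$ and $z\le t|r|\le t^2|w|$. For small $\delta$, the first line is a contraction in $r$. Eliminating $r$ leaves one equation $z=f(z;t,w,\delta)$. The function $f$ vanishes at $z=0$ and is analytic in all variables, including at $\delta=0$. With $u_j=1-e^{-\theta_jz}$,

$$f(z;t,w,0)=t^2\sum_jw_jf_j(z),\qquad f_j=u_j[\theta_j+(1-\theta_j)u_j].$$

*Choice of weights at $\delta=0$.* Since $u_{j-1}=2u_j-u_j^2$, we have $f_j=(2-\theta_j)u_j-(1-\theta_j)u_{j-1}$, where the last term is absent for $j=0$. This telescopes to

$$\sum_{i\le j}2^if_i=(2-\theta_j)\,u_j/\theta_j .\tag{22}$$

We now apply Richardson extrapolation. Let $\ell_j=\prod_{i\ne j}\theta_i/(\theta_i-\theta_j)$ be the Lagrange weights for extrapolating from the points $\theta_j$ to zero. Set

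$$b_j=\frac{\ell_j}{2-\theta_j},\qquad w_i=2^i\sum_{j\ge i}b_j .$$

The $b_j$ alternate in sign, with $b_{n-1}>0$, and

$$\Big|\frac{b_{j-1}}{b_j}\Big|=\frac{1-\theta_j/2}{2^{n-j}-1}<1 .$$

So every $w_i$ is positive.

By Eq. (22), $\sum_iw_if_i=\sum_j\ell_ju_j/\theta_j$. This is the polynomial extrapolation to $\theta=0$ of the function $\int_0^ze^{-\theta\zeta}d\zeta$, whose true value there is $z$. The Lagrange remainder formula gives, for some $\bar\theta\in(0,1)$,

$$z-f(z;1,w,0)=\frac{\prod_j\theta_j}{n!}\int_0^z\zeta^ne^{-\bar\theta\zeta}d\zeta .\tag{23}$$

Thus $(z-f)/z^{n+1}$ is finite and positive for all $z\ge0$.

*Small positive $\delta$.* The requirement $f(z;1,w,\delta)=z+O(z^{n+1})$ consists of $n$ equations for the $n$ weights. Its Jacobian at $\delta=0$ is invertible. Indeed, the $f_j$ are related to the $u_j$ by an invertible triangular matrix, and the first $n$ derivatives of the $u_j$ at zero form a rescaled Vandermonde matrix.

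The implicit function theorem gives positive weights $w(\delta)$ that meet the requirement. With these weights, $(z-f)/z^{n+1}$ is continuous in $(z,\delta)$. For small $\delta$ it therefore stays positive on a compact interval containing all solutions.

At $t=1$ the only solution is then zero. Also $\partial_t\partial_zf>0$ at $z=0$, since this derivative equals 2 at $\delta=0$. The birth is thus continuous, with $z\propto(t-1)^{1/n}$. Finally $S\propto z^2$ by Eq. (11), which proves Result 4.

## Appendix F. Multiple discontinuous transitions

### F.1. Detecting a jump

In an ER multiplex without full overlaps, every jump of $\lambda$ is a jump of $S$. To see this, let $\lambda^-\le\lambda^+$ be two solutions at the same $t$, with $\lambda_A^-<\lambda_A^+$. Build the Poisson collection of links for $\lambda^+$ by adding independent links to that for $\lambda^-$.

Since $F_A(\lambda^+)>F_A(\lambda^-)$, with positive probability only the larger collection covers $L\setminus A$. This event does not involve links of type $A$, and the larger collection contains such a link with positive probability. Hence $\Phi(\lambda^+)>\Phi(\lambda^-)$.

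Both constructions below have a small parameter $\delta$. In rescaled variables, their solutions are uniformly bounded and their equations converge locally uniformly as $\delta\to0$. Suppose that the limiting equations have the following properties for a component $z$, a level $Z$ and an interval $[t^-,t^+]$.

1. At $t^-$, every solution has $z<Z$.
2. For $t\in[t^-,t^+]$, no solution has $z=Z$.
3. At $t^+$, some nonnegative vector has $z>Z$, and each of its nonzero components is strictly below the corresponding right-hand side.

By compactness, these properties persist for small $\delta$. By (A1), the largest solution then passes from $z<Z$ to $z>Z$ without taking the value $Z$. So it jumps in $[t^-,t^+]$.

Order the intervals, choose $\tau_1<\dots<\tau_N$ with $\tau_j\in I_j$, and put $t_*=2\tau_N$. We use windows $[t_j^-,t_j^+]\subset I_j$ with $t_j^-<\tau_j<t_j^+\le t_*$.

### F.2. The construction with $N+2$ layers

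Number the layers $0,\dots,N+1$, and let $\eta$ be small.

- For $i\ge1$, the single type $\{i\}$ has weight $\eta^i/\delta$.
- For $1\le l\le N$, the rare type $L\setminus\{l,l+1\}$ has weight $\delta e_l$, where $e_l=\tau_l^{-2}\eta^{-l-1}$.

Denote the corresponding components of $\lambda$ by $z_i$ and $\delta r_l$, and put $y_i=1-e^{-z_i}$. Only rare links cover layer 0, so $z_i\le t\eta^i|r|$, while $r_l\le te_l$. Two or more supporting rare links occur with probability $O(\delta^2)$. The limiting equations are therefore

$$r_l=te_ly_ly_{l+1},\qquad z_i=t\eta^i\sum_lr_l\prod_{m\in\{l,l+1\}\setminus\{i\}}y_m .\tag{24}$$

Let $Z=1+Nt_*^2/\tau_1^2$, and choose the windows so that $t_j^+(1-e^{-Z})<\tau_j$. We verify properties 1–3 for $z_j$ in window $j$. The constants implied below do not depend on $\eta$.

*Properties 1 and 2.* Take a solution with either $t=t_j^-$, or $t$ in the window and $z_j=Z$. In both cases $(t/\tau_l)y_l\le\alpha$ for all $l\ge j$, with a constant $\alpha<1$. We show that this forces $z_j<Z$.

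Put $U_l=e_ly_{l+1}^2$. The term $l$ contributes at most $t^2\eta^iU_l$ to $z_i$ when $i\ne l+1$. For $l\ge j$, it contributes at most $\alpha^2z_{l+1}$ to $z_{l+1}$. Hence $z_{l+1}=O(\sum_{m\ne l}U_m/e_l)$, and

$$U_l=O\Big(\frac1{e_l}\Big[\sum_{m\ne l}U_m\Big]^2\Big),\qquad l\ge j.\tag{25}$$

Let $U_p$ be the largest of the $U_l$, so that $U_p\le e_p$. If $U_p=0$, the solution is zero and we are done. Otherwise, Eq. (25) gives $U_l=O(\eta U_p)$ whenever $l\ge j$ and $l>p$. For $l<p$ we have $U_l\le e_l=O(\eta e_p)$.

Suppose that $p\ge j$. Then $\sum_{m\ne p}U_m$ is both $O(\eta e_p)$ and $O(U_p)$. Equation (25) gives $U_p=O(\eta U_p)$, which is impossible for small $\eta$.

So $p<j$, and $U_l=O(\eta e_p)=O(\eta^{1-j})$ for all $l\ge j$. Therefore

$$z_j\le t^2\eta^j\Big(\sum_{l<j}e_l+\sum_{l\ge j}U_l\Big)\le Z-1+O(\eta)<Z .$$

*Property 3.* At $t=t_j^+$, fix $z_j>Z$ so large that $(t/\tau_j)y_j>1$. Then fix $z_{j+1}>0$ so small that $z_{j+1}<(t/\tau_j)^2y_j^2y_{j+1}$. For small $\eta$, we also have $z_j<\eta^{-1}(t/\tau_j)^2y_jy_{j+1}^2$. Take $r_j$ slightly below $te_jy_jy_{j+1}$, and set all other components to zero.

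Choosing first $\eta$ and then $\delta$ small enough proves Result 5(a).

### F.3. The symmetric construction

Let $\varphi_s(z)=(1-e^{-z})^{2s}/(m_sz)$, where $m_s$ is chosen so that the maximum of $\varphi_s$ is 1. For fixed $s$, $\varphi_s\to0$ as $z\to\infty$. Evaluating at $z=\ln4s$ shows that $m_s\ge1/(2\ln4s)$. Hence $\varphi_s\to0$ uniformly on bounded intervals as $s\to\infty$.

Given a small $\varepsilon>0$, we can thus choose successively $s_1<\dots<s_N$ and $1=Z_0<\dots<Z_N$ so that $\varphi_{s_j}\le\varepsilon$ outside $(Z_{j-1},Z_j)$.

Give each single type weight $1/\delta$. Divide a total weight $\delta e_j$, with $e_j=1/(m_{s_j}\tau_j^2)$, equally among the types that miss exactly $s_j$ layers. Take any $M$ so large that $s_N/M\le\delta$ and $(1-e^{-t_*/\delta})^{M-1}\le\delta^2$.

Let $z$ be the component of $\lambda$ for one single type, and put $y=1-e^{-z}$. Let $\delta r_j$ be the sum of the components for the $j$th class of overlaps. Since $z\le t_*/\delta$, single edges alone cover $M-1$ given layers with probability at most $\delta^2$. Equation (3) therefore gives

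$$r_j=te_jy^{s_j}+O(\delta),\qquad z=t\sum_jr_jy^{s_j}+O(\delta).$$

In the limit, nonzero solutions satisfy

$$\sum_l(t/\tau_l)^2\varphi_{s_l}(z)=1.\tag{26}$$

Use the level $Z_{j-1}$ in window $j$. At $z=Z_{j-1}$, the left side is at most $N\varepsilon t_*^2/\tau_1^2$. For $t=t_j^-$ and $z\ge Z_{j-1}$, it is at most $(t_j^-/\tau_j)^2+N\varepsilon t_*^2/\tau_1^2$. Both bounds are below 1 for small $\varepsilon$, which gives properties 1 and 2.

For property 3, take $z$ at the maximum of $\varphi_{s_j}$, take $r_j$ slightly below $t_j^+e_jy^{s_j}$, and set the other $r_l$ to zero. This proves Result 5(b).
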